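\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sla}[1]{#1\!\!\!/}
\begin{document}

\title{The Burkhardt-Cottingham Sum Rule\\
at Two Loops and to All Orders in Planar QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Burkhardt-Cottingham sum rule for a massive quark target, known so far
at order $\alpha_{\rm s}$, is proved to all orders in the large-$N_c$ limit
and for the complete order $\alpha_{\rm s}^2$. The ratio $m^2/Q^2$ is
arbitrary, and infrared singularities are regulated by a gluon mass. In both
cases $g_2(x,Q^2)$ grows at most like a power of $\ln x$ at small $x$, and
there is no $J=0$ fixed pole.
\end{abstract}

Of the two spin structure functions measured in lepton scattering, $g_2$ is
the less well understood. It contains twist-3 terms at leading power, and it
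is expected to obey the Burkhardt-Cottingham (BC) sum rule~\cite{BC}
\be
  \int_0^1 dx\, g_2(x,Q^2)=0 .
\label{BC}
\ee
The operator product expansion does not guarantee this relation. It fails if
$g_2$ is too singular at $x=0$, as Regge cuts may cause it to
be~\cite{HEI}, or if the Compton amplitude has a $J=0$ fixed
pole~\cite{JAF}. General derivations, including the recent one of
Ref.~\cite{PAS}, assume that neither happens.

In perturbation theory the assumption has been tested at one loop. The sum
rule was verified for the electron in Ref.~\cite{TDM}, and for a massive
quark by Altarelli, Lampe, Nason and Ridolfi~\cite{ALNR} and by Kodaira,
Matsuda, Uematsu and Sasaki~\cite{KMUS}. Later checks for a gluon
target~\cite{GR}, for the twist-3 coefficient functions~\cite{JLOS} and for
parton distributions~\cite{AB,BM} are of the same order. At higher orders
the small-$x$ behaviour has been studied in the double logarithmic
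approximation~\cite{BR}, and it has recently been argued that twist-3
evolution violates the sum rule~\cite{PV}. We know of no proof of
Eq.(\ref{BC}) at two loops.

In this note we give a proof for a quark target, at any $Q^2>0$, in two
cases: {\sl every order in $\alpha_{\rm s}N_c$ at leading order in $1/N_c$},
and {\sl the complete order $\alpha_{\rm s}^2$}, with all colour factors and
the singlet diagrams. The second case includes two-loop QED. No diagram is
evaluated. We bound the high-energy behaviour by a power counting in the
parametric representation, in the tradition of Refs.~\cite{ELOP,ER}. The new
element is a counting that keeps track of the helicity flip.

Let $p$ and $s$ be the momentum and spin of the quark, with $p^2=m^2=-s^2$
and $p\cdot s=0$, and let $q$ be the photon momentum. Put $q^2=-Q^2$,
$\nu=p\cdot q$ and $\omega=1/x=2\nu/Q^2$. In the notation of
Ref.~\cite{KMUS}, the antisymmetric part of the forward Compton amplitude is
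\be
 T^A_{\mu\mu'}=\varepsilon_{\mu\mu'\rho\sigma}\,q^\rho
 \left\{ s^\sigma\,\frac{t_1+t_2}{\nu}
        -p^\sigma\,(q\cdot s)\,\frac{t_2}{\nu^2}\right\},
 \qquad g_i=\frac1\pi\,{\rm Im}\,t_i .
\label{ca}
\ee
The elastic term is included in $g_i$, which is a distribution at thresholds.

As in Ref.~\cite{KMUS}, the quark is renormalized on shell and the gluon has
a mass $\lambda>0$. We use the Feynman gauge, give the ghost the same mass,
and take $\lambda$ below all quark masses. Ultraviolet divergences are
subtracted in four dimensions so that the electromagnetic current is
conserved. The other finite vertex counterterms are arbitrary. In particular
they may be those which restore the Slavnov-Taylor identities as
$\lambda\to0$. Below, $K$ and $\delta$ denote large and small positive
constants, and $\lesssim$ means ``at most a constant times''. Constants may
depend on the diagram, the masses and $Q^2$.

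What we shall prove, in the two cases above, is
\be
  t_1,\ t_2={\cal O}(\ln^K|\omega|)\qquad
  (|\omega|\to\infty,\ \mbox{in all directions}).
\label{main}
\ee
Let us first see that this gives the sum rule. The diagrams produce tensors
which are polynomial in $p$ and $q$, linear in $s$, and contain one
$\varepsilon$ tensor. The Schouten identity reduces them, without division by
any invariant, to
\[
 T^A_{\mu\mu'}=\varepsilon_{\mu\mu'\rho\sigma}
 \{a_1\,q^\rho s^\sigma+a_2\,(q\cdot s)\,q^\rho p^\sigma+a_3\,p^\rho s^\sigma\}.
\]
The $a_i$ are thus free of kinematic singularities, and analytic except for
real $|\omega|\ge1$. Current conservation gives $a_3=0$, and crossing makes
$a_2$ odd in $\omega$. Since $t_2=-\nu^2a_2$, the odd function $t_2/\omega^2$
is regular at $\omega=0$. So $t_2$ has no term linear in $\omega$ at any
order, and the real question is the behaviour at infinity. If
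Eq.(\ref{main}) holds, we integrate $t_2/\omega^2$ around the cut plane. The
large circle drops out and the two cuts contribute equally. Hence
$\int_1^\infty d\omega\,g_2/\omega^2=0$, which is Eq.(\ref{BC}).

We shall use three standard results on diagrams with massive lines.

\noindent
(I) {\sl Convergence of the subtracted integrand}~\cite{HEPP}. Let $\alpha_e$
be the Schwinger parameters of a diagram with no overall divergence. In each
Hepp sector the subtracted integrand is a finite sum of Taylor remainders.
In a remainder the parameters of divergent one-particle irreducible subgraphs
are multiplied by factors in $[0,1]$, except in the mass term of the
exponent. Relative to $\prod d\alpha_e/\alpha_e$, it is bounded by
$(\min\alpha_e)^\delta$, times a polynomial in the $\alpha_e$ and the external
momenta, times the modulus of the exponential. With a cutoff $\Lambda$, the
dimensionless counterterms are ${\cal O}(\ln^K\Lambda)$.

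\noindent
(II) {\sl Regularity at infinity}~\cite{NIL}. Consider a renormalized
amplitude as a function of one invariant $z$. It is an integral of a rational
function over a fixed polyhedron, and so is of Nilsson class. For large $|z|$
in the closed upper or lower half plane it is a finite sum of terms
$z^r(\ln z)^k h(1/z)$, with $r$ rational and $h$ analytic at $0$. Therefore,
if it is ${\cal O}(|z|^{r_0+\delta})$ on one ray for every $\delta$, it is
${\cal O}(|z|^{r_0}\ln^K|z|)$ in that half plane.

\noindent
(III) {\sl Weinberg's theorem}~\cite{WEI}. A renormalized self-energy of
superficial degree $r_0\ge0$ is ${\cal O}(|k|^{r_0+\delta})$ for every
$\delta$ at large spacelike $k$.

By (II) and reflection, it is enough to prove Eq.(\ref{main}) on the ray
$\nu=i|\nu|$. We write a vector as a matrix $k_{A\dot A}$ with $k^2=\det k$,
the undotted index labelling the rows, and denote the matrix units by
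$E_{A\dot A}$. Choose a complex frame in which
\[
 p={\rm diag}(p_1,p_2),\quad q={\rm diag}(q_1,q_2),\qquad
 p_1,\,q_2={\cal O}(|\nu|^{1/2}),\quad p_2,\,q_1={\cal O}(|\nu|^{-1/2}).
\]
The amplitude is linear in $s$, which may be any complex vector orthogonal to
$p$. Contracting Eq.(\ref{ca}) with two polarizations $\epsilon,\epsilon'$
gives, up to factors bounded above and below,
\be
\begin{array}{llll}
 s=|\nu|^{1/2}E_{12}, & \epsilon=E_{11}, & \epsilon'=E_{21}: & \quad t_1+t_2 ,\\[3pt]
 s={\rm diag}(p_1,-p_2), & \epsilon=E_{12}, & \epsilon'=E_{21}: &
   \quad t_1-(m^2Q^2/\nu^2)\,t_2 .
\end{array}
\label{pol}
\ee
It suffices to bound these two amplitudes, and we need only two properties
which they share. The rows of $s$, like those of $p$, are
${\cal O}(|\nu|^{1/2})$ and ${\cal O}(|\nu|^{-1/2})$. One photon carries the
undotted index 1 and the other the index 2.

We absorb self-energy insertions into the lines, and external leg corrections
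into a factor independent of $\nu$. This leaves {\sl skeleton} diagrams, in
which every connected subgraph has at least three legs. At a given order, a
line of mass $M$ is a sum of terms
\be
 \int_0^\infty d\alpha\,\varphi(\alpha)\,e^{\alpha(k^2-M^2)}\times
 \left\{\begin{array}{ll}
   \sla{k}\ \ {\rm or}\ \ M & \mbox{(quark)}\\
   g^{\rho\sigma}\ \ {\rm or}\ \ \alpha k^\rho k^\sigma & \mbox{(gluon)}\\
   1 & \mbox{(ghost).}
 \end{array}\right.
\label{line}
\ee
Here $\varphi$ is analytic and
$|\varphi|\lesssim(1+|\ln|\alpha||)^Ke^{\delta|\alpha|}$ for
$|\arg\alpha|\le\pi/4$, with $\delta$ as small as we like. Indeed, the scalar
functions in a propagator are analytic outside $k^2\in[M^2,\infty)$. By (II)
and (III) they decrease, up to logarithms, like $1/k^2$, or like $1/k^4$ for
the coefficient of $k^\rho k^\sigma$. Inverting the Laplace transform on the
rays $k^2=M^2-\delta+re^{\pm i\pi/8}$ gives Eq.(\ref{line}).

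For the moment we cut off each line with a factor $1-e^{-\alpha\Lambda^2}$.
After the Gaussian integrations, an unsubtracted skeleton with $L$ loops is a
sum of terms
\be
 \int\prod_e\frac{d\alpha_e}{\alpha_e}\,\varphi_e(\alpha_e)
   \bigl(1-e^{-\alpha_e\Lambda^2}\bigr)\; I\; e^{-D+2\nu c},
 \qquad I=\frac{\prod_e\alpha_e}{U^2}\,\langle{\cal N}\rangle ,
\label{rep}
\ee
where $\langle{\cal N}\rangle$ is the Gaussian average of the numerator, $U$
is the first Symanzik polynomial, and
\[
 D=\sum_e\alpha_eM_e^2-m^2R_p+Q^2R_q,\qquad c=\frac{F_s-F_u}{U}.
\]
If the $\alpha_e$ are regarded as resistances, $R_p$ is the resistance between
the two quark legs and $R_q$ that between the two photon legs. A {\sl cut} is
a set $X$ of $L+1$ lines whose removal leaves two trees. It is an $s$-cut if
it separates the incoming quark and the incoming photon from the other two
legs. It is a $u$-cut if it separates the incoming quark and the outgoing
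photon from the other two. $F_s$ and $F_u$ are the sums of
$\prod_{e\in X}\alpha_e$ over these cuts. We also define
$\bar c=(F_s+F_u)/U$.

The quark line joining the two target legs will be called the {\sl open
line}, and a line whose removal disconnects the diagram a {\sl bridge}.
Although the target is on shell, we have
\be
  D\gtrsim\sum_e\alpha_e .
\label{D}
\ee
To see this, recall that $R_p$ is the least value of $\sum\alpha_ej_e^2$ over
unit currents $j$ between the quark legs. It is therefore at most the sum of
the parameters on the open line. Let $\alpha_e$ be the largest parameter. If
$e$ is not on the open line, $D\ge\lambda^2\alpha_e$. If $e$ is a bridge on the
open line, it separates the photons and $D\ge Q^2\alpha_e$. Otherwise $e$
lies in a segment of the open line, of resistance $r\ge\alpha_e$, whose ends
are also joined by a path off that line, of resistance $r'\lesssim\alpha_e$.
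Sharing the current between the two lowers the bound on $R_p$ by
$r^2/(r+r')\gtrsim\alpha_e$. This proves Eq.(\ref{D}).

Now we come to the central estimate. {\sl For any skeleton with both photons
on the open line, planar or not, the amplitudes of Eq.(\ref{pol}) satisfy}
\be
  |I|\lesssim\Bigl(1+\sum_e\alpha_e\Bigr)^K\,(1+|\nu|\,\bar c\,)^K .
\label{I}
\ee
This remains true when the $\alpha_e$ are given small phases, with the right
side evaluated at their moduli. Each term of $I$ is homogeneous in the
$\alpha_e$. Dividing them all by $1+\sum\alpha_e$, in units $m=1$, we may
therefore assume $\alpha_e\le1$. We also take $|\nu|\ge1$. The proof has three
steps.

\medskip\noindent
(1) Two scales for each line :

Take a spanning tree which minimizes $\sum\alpha_e$, and call the other $L$
lines chords. Let the label $i$ run over the chords and the two symbols $p,q$.
The {\sl route} of a chord is the loop which it closes in the tree. The route
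of $p$ (of $q$) is the path in the tree between the quark (photon) legs. Put
$\alpha_p=\alpha_q=1$. Minimality of the tree implies
$\alpha_e\le\alpha_i$ for $e$ on the route of $i$. It also implies that
$\prod_{\rm chords}\alpha_j$ is the largest monomial of $U$, and so comparable
to $|U|$.

Form an auxiliary graph whose nodes are the tree lines and the labels. Join
$e$ to $i$, by a link of length $\frac12\ln(\alpha_i/\alpha_e)$, when $e$ is on
the route of $i$. Let $d$ be the distance from the node $p$, and put
$W=\min(|\nu|,e^{d(q)})$. We claim that
\be
   |\nu|/W\lesssim1+|\nu|\,\bar c .
\label{W}
\ee
This is clear if $d(q)=\infty$. Otherwise choose, among the shortest paths
from $p$ to $q$, one with fewest nodes, say
$p=i_0,e_1,i_1,\dots,e_n,i_n=q$. The length of a link is the difference of
$\frac12\ln\alpha$ at its ends, so a shortcut never lengthens a path. Hence
$e_k$ is on the route of $i_l$ only for $l=k-1,k$. Let $X$ consist of
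$e_1,\dots,e_n$ and all chords except $i_1,\dots,i_{n-1}$. Let
$\eta_{ei}=0,\pm1$ be the incidence matrix of lines and routes. Its minor with
rows $X$ and columns (chords, $p$) reduces to a triangular one and is not
zero. This means that $X$ is a cut separating the two quark legs. The same
holds with $q$ in place of $p$, so $X$ is an $s$-cut or a $u$-cut. Therefore
\[
 e^{-d(q)}=\frac{\alpha_{e_1}\cdots\alpha_{e_n}}{\alpha_{i_1}\cdots\alpha_{i_{n-1}}}
 =\frac{\prod_{e\in X}\alpha_e}{\prod_{\rm chords}\alpha_j}\lesssim\bar c ,
\]
which gives Eq.(\ref{W}).

Set $P^\pm_p=W^{\pm1/2}$ and $P^\pm_q=W^{\mp1/2}$. We call positive numbers
$P^\pm_e$, one pair for each line, {\sl admissible} if
\be
 P_e^+P_e^-=\frac1{\alpha_e},\qquad P_e^\pm\ge W^{-1/2},\qquad
 P_e^\pm\ge P_i^\pm\ \ \mbox{for $e$ on the route of $i$}.
\label{adm}
\ee
They play the role of the two light-cone components of the line momentum.
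(The construction is a form of Frank's weight splitting for matroid
intersection~\cite{FRA}.) The admissible set is compact. It contains
$P_e^\pm=\alpha_e^{-1/2}e^{\pm y_e}$ with $y=\frac12\ln W-\min(d,\ln W)$,
because $y$ changes along a link by at most its length.

Let $H_{ij}=\sum_e\alpha_e\eta_{ei}\eta_{ej}$ and let $\hat H$ be its
restriction to the chords, so that $\det\hat H=U$. For any admissible scales,
$|H_{ij}|\lesssim1/(P_i^\mp P_j^\pm)$. The matrix
$P_i^\mp\hat H_{ij}P_j^\pm$ thus has bounded entries, and its determinant
$U/\prod\alpha_j$ is bounded away from zero. By Cramer's rule,
$|\hat H^{-1}_{ij}|\lesssim P_i^\pm P_j^\mp$. In the Gaussian average the
momentum of a line is $k_e=\xi_ep+\zeta_eq+\ell_e$, with
\[
 \xi_e=\eta_{ep}-\sum_{ij}\eta_{ei}\hat H^{-1}_{ij}H_{jp},\qquad
 \langle\ell_e^\rho\ell_{e'}^\sigma\rangle=-\tfrac12g^{\rho\sigma}C_{ee'},\qquad
 C_{ee'}=\sum_{ij}\eta_{ei}\hat H^{-1}_{ij}\eta_{e'j},
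\]
and $\zeta_e$ is given by $\xi_e$ with $p\to q$. It follows that
\[
 |\xi_e|\lesssim P_e^\pm/P_p^\pm,\qquad |\zeta_e|\lesssim P_e^\pm/P_q^\pm,\qquad
 |C_{ee'}|\lesssim P_e^+P_{e'}^- .
\]
The metric is proportional to $\varepsilon_{AB}\varepsilon_{\dot A\dot B}$, so
a Wick contraction always joins an undotted index 1 to an index 2. We obtain
a simple rule. {\sl Up to powers of $|\nu|/W$, the average of a product of
momentum components is bounded by putting $P_e^+$ for each
$(k_e)_{1\dot A}$ and $P_e^-$ for each $(k_e)_{2\dot A}$.}

\medskip\noindent
(2) The numerator :

Write the Feynman rules with two-component spinors, all undotted indices of
the fields being lower ones, and expand ${\cal N}$ into monomials with
definite values of all indices. Fix one monomial. To each end of a line, and
to each external leg, we assign charges $(\kappa^+,\kappa^-)$ as follows.
\begin{center}
\begin{tabular}{lccc}
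 & no undotted index & index 1 & index 2\\ \hline
quark & $(1/2,1/2)$ & $(3/2,1/2)$ & $(1/2,3/2)$\\
ghost & $(1/2,1/2)$ & & \\
gluon or photon & & $(1,0)$ & $(0,1)$
\end{tabular}
\end{center}
A derivative at a vertex adds $(1,0)$ or $(0,1)$, according to its undotted
index, to the end on which it acts. The dotted quark field is thus counted
like a scalar, as in the second-order formalism of Feynman and
Gell-Mann~\cite{FG}.

By Lorentz invariance a vertex has as many undotted indices 1 as 2. Gluon
self-couplings have four undotted indices and the ghost vertex has two. A
quark vertex also has two, because $\gamma^\mu$ joins a dotted to an undotted
spinor. In every case
\be
  \sum_{\mbox{\scriptsize ends at a vertex}}\kappa^\pm=2 .
\label{vertex}
\ee
The same holds for vertex counterterms.

Let $\kappa_e^\pm$ be the sum over the two ends of the line $e$. With the rule
of step (1), $\alpha_e$ times the numerator of the line, including the
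derivatives on it, is
$\lesssim(P_e^+)^{\kappa_e^+-2}(P_e^-)^{\kappa_e^--2}$. For the mass term
$M\varepsilon_{AB}$ one has $\kappa_e^\pm=2$, and this says $\alpha_e\le1$. For
$M\varepsilon_{\dot A\dot B}$ and the other numerators in Eq.(\ref{line}), it
follows directly from $\alpha_e=1/P_e^+P_e^-$.

Let $\kappa_p^\pm$ be the sum over the two target legs and $\kappa_q^\pm$ that
over the two photons. By Eq.(\ref{pol}), $\kappa_q^\pm=1$. The spin-dependent
density matrix $(\sla{p}+m)\gamma_5\sla{s}/2m$ has components proportional to
$s_{A\dot B}$, $p_{A\dot A}s_B{}^{\dot A}$ and $p_{A\dot A}s^A{}_{\dot B}$.
Since $P_p^+P_p^-=1$, each is bounded by
$(P_p^+)^{\kappa_p^+}(P_p^-)^{\kappa_p^-}$, up to powers of $|\nu|/W$. The
contribution of our monomial to $I$ is therefore
$\lesssim(|\nu|/W)^KZ^+Z^-$, where
\be
 Z^\pm=(P_p^\pm)^{\kappa_p^\pm}\,(P_q^\pm)^{\kappa_q^\pm}
       \prod_{{\rm chords}\ j}(P_j^\pm)^2\;\prod_e(P_e^\pm)^{\kappa_e^\pm-2}.
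\label{Z}
\ee

\medskip\noindent
(3) The counting :

We choose the admissible scales which {\sl minimize} $Z^+Z^-$ for this
monomial, and show that $Z^+\le1$ and $Z^-\le1$.

For $z\ge W^{-1/2}$, let $S$ be a connected component of the set of lines with
$P_e^+>z$. By Eq.(\ref{adm}), a chord in $S$ has its whole route in $S$. The
tree lines in $S$ therefore span $S$, and the number of chords in $S$ is its
number of loops $L_S$. Let $\partial S$ be the set of legs of $S$, that is, the
ends at its vertices which do not belong to its lines, external legs included.
Euler's formula and Eq.(\ref{vertex}) give
\be
 h^\pm(S)\equiv2L_S+\sum_{e\in S}(\kappa_e^\pm-2)=2-\kappa^\pm(\partial S).
\label{h}
\ee
Applied to the whole diagram, this identity shows that the exponents in
Eq.(\ref{Z}) add up to 2. Measuring every scale from $W^{-1/2}$, we get
\be
 \ln Z^+=-\ln W+\int_{W^{-1/2}}^\infty\frac{dz}{z}
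   \Bigl[\,\sum_Sh^+(S)+\kappa_p^+\,\theta(W^{1/2}-z)\Bigr].
\label{layer}
\ee
For $z<W^{1/2}$ one component contains the route of $p$, and we call it
principal. All other components, and all components for $z\ge W^{1/2}$, are
called secondary.

{\sl A secondary component has $h^+(S)\le0$.} Multiply $P_e^+$ by
$e^{-\tau}$ and $P_e^-$ by $e^{\tau}$ for all $e\in S$, with $\tau>0$ small.
This preserves Eq.(\ref{adm}). Indeed, a chord in $S$ is rescaled together
with its route. If $e\in S$ is on the route of a label $i\notin S$, then
$P_i^+\le z<P_e^+$, for otherwise $i$ would be a chord of $S$ or $S$ would be
principal. Also $P_e^+>z\ge W^{-1/2}$. The change of $\ln Z^+Z^-$ is
$\tau(h^--h^+)$, so minimality requires $h^+\le h^-$. Every leg has
$\kappa^++\kappa^-\ge1$ and $S$ has at least three legs, so Eq.(\ref{h}) gives
$h^++h^-\le1$. Thus $h^+\le1/2$. But $h^+$ is an integer, since all
$\kappa_e^+$ are.

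{\sl The principal component has $h^+(S)+\kappa_p^+\le1$.} By Eq.(\ref{h}) we
must show that its legs other than the target legs carry $\kappa^+\ge1$ in
total. If $S$ contains the whole open line, both photons are legs, and
$\kappa_q^+=1$. If not, follow the open line from each target leg to the first
line outside $S$. This gives two further quark legs, each with
$\kappa^+\ge1/2$.

The bracket in Eq.(\ref{layer}) is thus at most 1 for $z<W^{1/2}$ and at most
0 beyond, and so $Z^+\le1$.

For $Z^-$ we exchange $+$ with $-$ and $p$ with $q$. The secondary components
are treated as before. The principal component now contains the route of $q$,
and hence a vertex of the open line. Following that line in both directions,
we reach either a line outside $S$ or a target leg. So there are two quark
legs besides the photons, $h^-(S)+\kappa_q^-\le1$, and $Z^-\le1$. Together
with Eq.(\ref{W}), this proves Eq.(\ref{I}).

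\medskip
It remains to compensate the powers of $|\nu|\bar c$ in Eq.(\ref{I}) by the
factor $e^{2\nu c}$. Here the topology of the diagram enters. We call a
skeleton {\sl separable} if there are real numbers $n_e$ such that
\be
 \sum_{e\in X}n_e>\sum_{e\in X'}n_e\qquad
 \mbox{for every $s$-cut $X$ and every $u$-cut $X'$}.
\label{sep}
\ee
This holds trivially if one kind of cut is absent. It is also inherited when a
subgraph is shrunk to a counterterm. To see this, fix a set of lines of the
subgraph whose removal leaves a spanning tree of it. Adding this set to a cut
of the reduced diagram gives a cut of the original diagram of the same kind.

Consider a separable skeleton. If it has no $s$-cut and no $u$-cut, then
$\bar c=0$ and there is nothing to compensate. Otherwise, since all cuts have
$L+1$ lines, we can shift the $n_e$ by a constant so that the sums in
Eq.(\ref{sep}) are positive for $s$-cuts and negative for $u$-cuts. With
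$\partial_e=\partial/\partial\ln\alpha_e$, this gives
$\sum n_e\partial_e(Uc)\gtrsim U\bar c$. Using $0\le\partial_eU\le U$ and
$c=\sum\partial_ec$, we find
\be
   \bar c\lesssim\sum_e|\partial_ec|\lesssim\bar c .
\label{grad}
\ee
We deform the contour along the gradient, as is done in numerical
integration~\cite{NS}:
\[
 \alpha_e\to\alpha_e\exp\bigl(i\tau\,\partial_ec/\bar c\bigr),
\]
with $\tau>0$ a small constant. For small phases $|U|$ is comparable to its
undeformed value, and the second derivatives $\partial_e\partial_{e'}c$ are
$\lesssim\bar c$. Hence the Jacobian is bounded, and on the new contour
\[
 {\rm Im}\,c=\frac{\tau}{\bar c}\sum_e(\partial_ec)^2+{\cal O}(\tau^2\bar c)
 \gtrsim\tau\bar c .
\]
The resistances are ratios of polynomials with positive coefficients and are
at most $\sum\alpha_e$. So $D$ changes by ${\cal O}(\tau\sum\alpha_e)$, and
Eq.(\ref{D}) holds for its real part. Throughout the deformation the integrand
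decays at large $\alpha_e$ by Eq.(\ref{D}) and at small $\alpha_e$ by the
cutoff, so there are no boundary terms. For $\nu=i|\nu|$ we now have
$|e^{2\nu c}|\le e^{-\delta|\nu|\bar c}$, which absorbs the last factor of
Eq.(\ref{I}). Thus Eq.(\ref{rep}) is bounded, uniformly in $|\nu|$, by
\be
 {\rm const}\times\prod_e\int_0^\infty\frac{d\alpha}{\alpha}\,
   \min(1,\alpha\Lambda^2)\,(1+|\ln\alpha|)^K e^{-\delta\alpha}
 ={\cal O}(\ln^{K'}\Lambda).
\label{bare}
\ee

The divergent subgraphs of a skeleton are vertex parts. Their counterterms are
dimensionless, and by (I) they supply only more powers of $\ln\Lambda$. So the
bound (\ref{bare}) holds also for the subtracted amplitude ${\cal A}_\Lambda$
of the diagram. Let ${\cal A}$ be its limit as $\Lambda\to\infty$. The
rescalings in (I) can only lower $R_p$, and they leave the bridges alone, so
Eq.(\ref{D}) holds in every Taylor remainder. On the real contour
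$|e^{2\nu c}|=1$, and the product of the cutoff factors differs from 1 by at
most $\sum_ee^{-\alpha_e\Lambda^2}$. Therefore (I) gives
$|{\cal A}-{\cal A}_\Lambda|\lesssim|\nu|^K\Lambda^{-\delta}$. Taking
$\Lambda=|\nu|^{K/\delta}$, we conclude that {\sl a renormalized separable
skeleton with both photons on the open line contributes
${\cal O}(\ln^K|\nu|)$ to the amplitudes (\ref{pol}).}

We now go through the diagrams which occur in our two cases.

\medskip\noindent
(a) Planar diagrams of any order :

At leading order in $1/N_c$ there are no quark loops, and the gluons form a
planar diagram on one side of the open line~\cite{TH}. The diagram can be
drawn in a disc, with the legs on the boundary in the order quark, photon,
photon, quark. An $s$-cut or a $u$-cut requires two disjoint paths, each from a
quark leg to a photon leg. For one of the two pairings these paths would
cross. So one kind of cut is absent and the diagram is separable.

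\medskip\noindent
(b) Skeletons through order $\alpha_{\rm s}^2$ :

We show that all of them are separable. Their vertices are trivalent, since at
this order the four-gluon vertex occurs only inside a self-energy. If there is
a bridge, it has two legs on each side, and only one pairing of the legs can
be joined by disjoint paths. Otherwise the diagram is a single loop, or
consists of three chains joining two vertices $V,V'$, with the legs attached
at distinct interior points of the chains.

Suppose that one loop passes through all four legs. Drawing the third chain
inside it, we are back in case (a), unless quark and photon legs alternate
along the loop. If they do, they divide the loop into four arcs. Every $s$-cut
meets two opposite arcs, and every $u$-cut meets the other two. Put $n_e=1$ on
the first pair, $n_e=-1$ on the second and $n_e=0$ elsewhere. A cut has at
most three lines, so $\sum n_e\ge1$ for $s$-cuts and $\sum n_e\le-1$ for
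$u$-cuts.

In the remaining case the chains are $V\,a\,a'\,V'$, $V\,b\,V'$ and
$V\,b'\,V'$, where $a,a',b,b'$ are the legs. At least one of the two kinds of
cut separates $a$ from $a'$, say $\{a,b\}$ from $\{a',b'\}$. The cuts of this
kind consist of one line from each of the segments $aa'$, $bV'$ and $Vb'$. A
cut of the other kind cannot meet all three segments. Nor can it meet one of
them twice, as that would isolate a piece without legs. Taking $n_e=1$ on these
segments and $n_e=0$ elsewhere, or the negative of this, gives
Eq.(\ref{sep}).

\medskip\noindent
(c) Singlet diagrams of order $\alpha_{\rm s}^2$ :

Diagrams with only one photon on a closed quark loop vanish at this order by
colour or by Furry's theorem. What is left is a quark box carrying both
photons, joined to the open line by two gluons of equal momentum $k$. These
diagrams are separable by (b). The counterterm of the box, summed over
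orderings, is symmetric in the photon indices and drops out of $T^A$. We need
only extend to them the bound on the principal component in step (3).

The spin-dependent numerator of the open line is
\[
 \Gamma^{\rho\sigma}\propto{\rm Tr}\,[(\sla{p}+m)\gamma_5\sla{s}\,
   \gamma^\rho(\sla{p}-\sla{k}+m)\gamma^\sigma]
 \propto\varepsilon^{\rho\sigma\rho'\sigma'}k_{\rho'}s_{\sigma'} .
\]
Its dual is proportional to $k^\rho s^\sigma-k^\sigma s^\rho$. This gives zero
on the renormalized box summed over orderings, which is the conserved
light-by-light tensor. So the self-dual and anti-self-dual parts of $\Gamma$
contribute equally, and before introducing the cutoff we may replace
\[
 \Gamma_{A\dot A,B\dot B}\ \to\ \Gamma_{A\dot A,B\dot B}+\Gamma_{A\dot B,B\dot A}.
\]
The right side vanishes for $A=B$. Dotted indices play no part in the
counting, so we are left with monomials in which the two gluon ends on the
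open line have different undotted indices. The same is then true of the two
ends on the box. Each pair carries the total charge $(1,1)$.

Consider the principal component $S$ for $Z^+$. If it does not contain the
whole open line, it has two extra quark legs. If it contains the open line but
no gluon, the two gluon ends are legs. Otherwise it reaches the box, and has
either two more quark legs or both photons as legs. In each case the extra
legs carry $\kappa^+\ge1$. For $Z^-$ the same argument starts from the box and
ends on the open line. So Eq.(\ref{I}), and all that follows from it, holds
for these diagrams too.

\medskip
Adding the diagrams, we obtain Eq.(\ref{main}) on the imaginary axis, and by
(II) in all directions. Hence, at every order in the planar limit and through
order $\alpha_{\rm s}^2$ in the full theory,
\be
  g_2(x,Q^2)={\cal O}\Bigl(\ln^K\frac1x\Bigr)\quad(x\to0),
  \qquad\qquad\int_0^1dx\,g_2(x,Q^2)=0 .
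\label{result}
\ee
At order $\alpha_{\rm s}$ this reproduces the result of
Refs.~\cite{ALNR,KMUS}. The small-$x$ bound also agrees with the moments given
in Ref.~\cite{KMUS}, which have no singularity for ${\rm Re}\,n>0$. Note that
the bound is better, by almost a full power of $x$, than convergence of the
integral requires. The vector nature of the coupling was essential: a Yukawa
vertex joins two spinors of the same type and violates Eq.(\ref{vertex}). This
matches the one-loop finding that $g_2$ has a $\delta(x)$ term in the scalar
diquark model but not for a quark in QCD~\cite{AB}.

To summarize, the BC sum rule for a massive quark holds for all $Q^2$ to every
order in planar QCD, and to two loops in full QCD and in QED. The result has
three limits. First, Eq.(\ref{result}) is proved for each $\lambda>0$. The sum
rule therefore holds when $\lambda\to0$ is taken after the $x$ integration, as
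in Ref.~\cite{KMUS}, but we have not shown that the small-$x$ bound is uniform
in $\lambda$. Second, it is a statement about each order for a quark target,
not about the sum of the series or the nucleon distributions of
Ref.~\cite{PV}. Third, it does not cover all non-planar and singlet diagrams
beyond two loops. From three loops on there are diagrams of Mandelstam's type
with pinches in parameter space~\cite{MAN,GHJM}, for which Eq.(\ref{grad})
fails. These are the diagrams associated with Regge cuts. With both photons on
the open line, a violation of the sum rule at any order could come only from
non-separable diagrams.

\end{document}
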